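\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\cR}{\mathcal R}\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}\newcommand{\cA}{\mathcal A}\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Diff}{Diff}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Fix}{Fix}
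\DeclareMathOperator{\Br}{Br}

\begin{document}

\title[Fiberwise branched surface bundles and arithmetic groups]{Arithmetic classes of fiberwise branched surface bundles: all finite groups and the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a closed surface $S$, with quotient of genus $h$. Write $\Mod^G$ and $\Sp^G$ for its centralizers in the mapping class group and in the integral symplectic group. Tshishiku computed the image of $H^2(\Sp^G;\Q)\to H^2(\Mod^G;\Q)$ when $G$ is cyclic, every point stabilizer is trivial or equal to $G$, and $h\ge6$.

We compute the image for every finite group and every action with $h\ge3$, in all degrees below $r$. Here $r=h-1$ if $S\to S/G$ factors through an unbranched regular cover of $S/G$ of degree $2$ or $3$, and $r=h$ otherwise. The image is generated by the odd MMM classes and by signed power sums of Euler classes at the ramification points. The range is sharp: for every action the description fails in degree $r$ for a finite-index subgroup of $\Sp^G$, and for suitable actions it fails for $\Sp^G$ itself. For the group of rational points it holds in every degree and genus. We also determine which characteristic classes are equivariant cobordism invariants, answering a question of Tshishiku.
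\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide which characteristic classes of surface bundles with finite symmetry come from arithmetic groups, with no restriction on the symmetry and in an optimal range of degrees.

Throughout, $S$ is a closed, connected, oriented surface of genus $g\ge2$, and $G$ is a finite group of orientation-preserving diffeomorphisms of $S$. The quotient map $q:S\to\bar S=S/G$ is branched over $\bar Z=\{\bar z_1,\dots,\bar z_b\}$. We put $Z=q^{-1}(\bar Z)$ and write $h$ for the genus of $\bar S$. Cohomology has rational coefficients unless others are shown.

{\it Basic example.} Let $\pi:M\to B$ be an $S$-bundle and let $e$ be the Euler class of its vertical tangent bundle. The MMM classes are $\kappa_k=\pi_!(e^{k+1})$. By Mumford \cite{Mu}, the component $\ch_k(E)\in H^{2k}(B)$ of the Chern character of the Hodge bundle is a nonzero multiple of $\kappa_k$ for odd $k$, and is zero for even $k>0$. By Borel \cite{Bo}, these classes generate $H^*(\Sp_{2g}(\Z))$ in low degrees, in fact in degrees below $g$ \cite{T2}. In that range the image of $H^*(\Sp_{2g}(\Z))\to H^*(\Mod(S))$ is therefore generated by the odd MMM classes.

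{\it The equivariant setting.} Let $\Mod^G$, $\Sp^G$ and $\Sp^G(\Q)$ be the centralizers of $G$ in $\Mod(S)$, $\Sp_{2g}(\Z)$ and $\Sp_{2g}(\Q)$. The action on $H_1(S)$ gives a homomorphism
\[\alpha:\Mod^G\to\Sp^G.\]
Tshishiku \cite[Theorem 1.2]{T} found the image of $\alpha^*$ on $H^2$ under three hypotheses: $G$ is cyclic, each point stabilizer is trivial or all of $G$, and $h\ge6$. We know of no later extension of that theorem.

An \emph{$(S,G)$-bundle} is a smooth $S$-bundle whose structure group is the centralizer $\Diff(S)^G$. The ring of characteristic classes of such bundles is $H^*(\Mod^G)$. We use two families of classes.

\begin{enumerate}[(i)]
\item {\it Isotypic Hodge bundles.} For an irreducible complex representation $\rho$ of $G$, with character $\chi_\rho$, let $E_\rho=\Hom_G(\rho,E)$. For $\gamma\in G$ put $\ch_k(\gamma,E)=\sum_\rho\chi_\rho(\gamma)\ch_k(E_\rho)$.

\item {\it Power sums of Euler classes.} For $z\in Z$, let $\gamma_z$ be the generator of the stabilizer of $z$ that rotates $T_zS$ through $2\pi/|\gamma_z|$, where $|\cdot|$ denotes order. Let $e_z$ be the restriction of $e$ to the section through $z$. For $k\ge1$ define
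\[p_k(\gamma)=\sum_{z:\ \gamma_z=\gamma}e_z^k\quad(\gamma\ne1),\qquad p_k(1)=\kappa_k-\sum_{z\in Z}e_z^k.\]
If the monodromy permutes $Z$, the sums are interpreted as transfers. Finally put
\[\eta_k(\gamma)=p_k(\gamma)-(-1)^kp_k(\gamma^{-1})\in H^{2k}(\Mod^G).\]
\end{enumerate}

Let $\cR\subset H^*(\Mod^G)$ be the subalgebra generated by all the $\eta_k(\gamma)$. For odd $k$ we have $\sum_\gamma\eta_k(\gamma)=2\kappa_k$, and for even $k$ we have $\eta_k(1)=0$. So $\cR$ is generated by the odd MMM classes together with the $\eta_k(\gamma)$ for $\gamma\ne1$.

The index theorem expresses the first family in terms of the second. Our starting point is that this can be reversed, by one formula valid for every finite group.

\begin{thm}[{\bf Inverse index formula}]\label{thm:index}
Let $\mu$ be the M\"obius function. For every $k\ge1$ and $\gamma\in G$,
\[|\gamma|^{k+1}\eta_k(\gamma)=-(-2\pi i)^{k+1}\sum_{n\ge1}\frac{\mu(n)}{n^{k+1}}\sum_{\delta\in G:\ \delta^n=\gamma}\ch_k(\delta,E)\]
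in $H^{2k}(\Mod^G;\C)$. Moreover, the classes $\ch_k(E_\rho)$ and the classes $\eta_k(\gamma)$ have the same $\Q$-span.
\end{thm}

Call the action \emph{exceptional} if there is a surjection from $G$ to $\Z/2$ or to $\Z/3$ that kills every $\gamma_z$. Equivalently, $q$ factors through an unbranched regular cover of $\bar S$ of degree $2$ or $3$. Set
\[r=\begin{cases}h-1&\text{if the action is exceptional,}\\ h&\text{otherwise.}\end{cases}\]
Restriction to a finite-index subgroup is injective on rational cohomology, so we may regard $\cR$ as a subalgebra of the cohomology of any finite-index subgroup of $\Mod^G$.

\begin{thm}\label{thm:main}
Let $G$ be any finite group acting on $S$ as above.
\begin{enumerate}[(i)]
\item Assume $h\ge3$. Let $\Gamma<\Sp^G$ and $\Lambda<\alpha^{-1}(\Gamma)$ be subgroups of finite index. For every $d<r$, the image of $\alpha^*:H^d(\Gamma)\to H^d(\Lambda)$ is the degree-$d$ part of $\cR$.
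\item For every $h$, and in all degrees, the image of $H^*(\Sp^G(\Q))\to H^*(\Mod^G)$ is $\cR$.
\end{enumerate}
\end{thm}

One would like (i) to hold in all degrees, as (ii) does. It does not, and $r$ is exactly the first degree in which it fails. To state this, let $\PMod^G<\Mod^G$ be the finite-index subgroup fixing $Z$ pointwise. It maps to the mapping class group $\Mod(\bar S,\bar Z)$ fixing $\bar Z$ pointwise. Say that a class on a finite-index subgroup $\Lambda<\Mod^G$ \emph{comes from $\bar S$} if its restriction to $\Lambda\cap\PMod^G$ is pulled back from $\Mod(\bar S,\bar Z)$. Every class in $\cR$ comes from $\bar S$, by Lemma \ref{lem:quotient}.

\begin{thm}[{\bf Sharpness}]\label{thm:sharp}
Assume $h\ge3$.
\begin{enumerate}[(i)]
\item For every action there is a finite-index subgroup $\Gamma<\Sp^G$ such that the image of $H^r(\Gamma)\to H^r(\alpha^{-1}(\Gamma))$ contains a class that does not come from $\bar S$. In particular this class is not in $\cR$.
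\item For every $h\ge3$ there are an exceptional free action and a non-exceptional free action, both with quotient genus $h$, for which (i) holds with $\Gamma=\Sp^G$.
\end{enumerate}
\end{thm}

A motivating question in \cite[\S2]{T} was whether $\Sp^G$ supplies cohomology that does not come from $\bar S$. Theorems \ref{thm:main} and \ref{thm:sharp} show that it never does below degree $r$, and that it can in degree $r$.

The \emph{type} $C_i$ of the branch point $\bar z_i$ is the conjugacy class of $\gamma_z$ for any $z\in q^{-1}(\bar z_i)$. In degree $2$ we obtain the following.

\begin{cor}\label{cor:H2}
Suppose that $h\ge4$, or that $h=3$ and the action is not exceptional. Then the image of $H^2(\Sp^G)\to H^2(\Mod^G)$ has a basis consisting of $\kappa_1$ and one class $\eta_1(\gamma)$, $\gamma\in C$, for each distinct pair $\{C,C^{-1}\}$ in which $C$ is the type of a branch point.
\end{cor}

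An action with a global fixed point is not exceptional. So for the branched covers of \cite{T} the bound $h\ge6$ drops to $h\ge3$. For arbitrary actions, $h\ge4$ is optimal by Theorem \ref{thm:sharp}(ii).

{\it Remark.} We do not determine the first degree of failure for the single group $\Sp^G$ of a prescribed action. It is at least $r$ and may be larger. For trivial $G$ this is a question about the unstable cohomology of $\Sp_{2g}(\Z)$.

\subsection{Applications.}

{\bf Recognizing the image.} Let $\bar\kappa_k$ and $\bar e_i$ be the MMM classes and the Euler classes at the marked points for $\Mod(\bar S,\bar Z)$. In the Harer stable range, membership in the image is decided by a cancellation rule.

\begin{cor}\label{cor:cancel}
Let $h\ge3$, and let $f$ be a rational polynomial in $\bar\kappa_1,\bar\kappa_2,\dots$ and $\bar e_1,\dots,\bar e_b$, homogeneous of cohomological degree $d\le(2h-2)/3$. Then $f$ lies in the image of $H^d(\Sp^G)\to H^d(\PMod^G)$ if and only if the following conditions hold.
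\begin{enumerate}[(a)]
\item $f$ involves no $\bar\kappa_k$ with $k$ even.
\item $f$ is invariant under exchanging $\bar e_i$ and $\bar e_j$ whenever $C_i=C_j$.
\item Whenever $i\ne j$ and $C_j=C_i^{-1}$, the substitution $\bar e_i=t$, $\bar e_j=-t$ makes $f$ independent of $t$.
\end{enumerate}
\end{cor}

This corrects a statement in the June 2016 arXiv version of \cite{T}. Theorem 1.2(ii) there asserts that the stable image is generated by the odd MMM classes and the degree-$2$ classes $\eta_1(\gamma)$. We give a counterexample in \S\ref{sec:cancel}.

\medskip
{\bf Cobordism invariants.} Let $d>0$. A class $c\in H^d(\Mod^G)$ is a \emph{$G$-cobordism invariant} if, for $(S,G)$-bundles $M\to B$ over closed oriented $d$-manifolds, the number $\langle c,[B]\rangle$ depends only on the oriented $G$-cobordism class of $M$. We allow $B$ to be disconnected. Church--Farb--Thibault \cite{CFT} showed that the odd MMM classes are invariants; see also \cite{CCG}. Tshishiku showed that the classes $c_1(E_\rho)$ are invariants in his setting, and closed \cite{T} by asking for all invariants. The answer needs no stable range.

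\begin{thm}\label{thm:bord}
For every action and every $d>0$, the $G$-cobordism invariants in $H^d(\Mod^G)$ are exactly the linear combinations of the classes $\ch_{d/2}(E_\rho)$. In particular, there are no nonzero invariants of odd degree.
\end{thm}

{\bf Remark on proofs.} The plan of combining Borel's theory with an equivariant index formula is Tshishiku's. The forward formula (Proposition \ref{prop:forward}) is a rearrangement of the equivariant index theorem for families. In algebraic geometry it appears, in terms of Bernoulli polynomials, in work of Chiodo \cite{Ch} and Jarvis--Kimura \cite{JK}. We write it as a Dirichlet series in the power maps of $G$, so that M\"obius inversion replaces the circulant matrices of \cite{T}. For related arguments see Milnor \cite{Mi}, and for the degree-zero analogue see Grieder \cite{Gr}.

The cohomology of the arithmetic groups is supplied by Bader--Sauer \cite{BS} and Borel--Yang \cite{BY}. Li--Sun \cite{LS} earlier obtained a similar improvement of Borel's range for congruence subgroups. For Theorem \ref{thm:sharp} we use holomorphic differential forms given by theta series, of a kind studied by Anderson \cite{An} and Freitag \cite{Fr}. Our contribution there is to show that they survive on the mapping class group, and that they descend to $\Sp^G$ for suitable $G$.

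\subsection{Outline of paper.}
Section \ref{sec:mod} compares $\Mod^G$ with the mapping class group of the quotient. Theorems \ref{thm:index}, \ref{thm:main} and \ref{thm:sharp} are proved in Sections \ref{sec:index}, \ref{sec:compute} and \ref{sec:sharp}, respectively. Section \ref{sec:app} proves the two corollaries and Theorem \ref{thm:bord}.

\section{Mapping class groups and bundles of branched covers}\label{sec:mod}

\subsection{Classes on the quotient.}
By Earle--Schatz \cite{ES}, the map $B\Diff(S)^G\to B\Mod^G$ is a homotopy equivalence. The homomorphism $\PMod^G\to\Mod(\bar S,\bar Z)$ has finite kernel and finite-index image, so it induces an injection on rational cohomology. See \cite[\S2]{T} for both facts.

Rational homology classes are represented, up to a multiple, by closed oriented manifolds. An identity in $H^*(\Mod^G)$ can therefore be checked on $(S,G)$-bundles over such manifolds with monodromy in $\PMod^G$. We always give a bundle a $G$-invariant fiberwise metric, and hence a fiberwise complex structure.

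\begin{lem}\label{lem:quotient}
Let $\gamma\neq1$ have conjugacy class $C$ and centralizer $Z_G(\gamma)$. In $H^*(\PMod^G)$,
\[p_k(\gamma)=\frac{|Z_G(\gamma)|}{|\gamma|^{k+1}}\sum_{C_i=C}\bar e_i^{\,k},\qquad p_k(1)=|G|\Big(\bar\kappa_k-\sum_{i=1}^b\bar e_i^{\,k}\Big).\]
Consequently $\cR$ is generated by the $\bar\kappa_k$ with $k$ odd and the classes
\begin{equation}\label{eq:super}
\sum_{C_i=C}\bar e_i^{\,k}-\sum_{C_i=C^{-1}}(-\bar e_i)^k\qquad(k\ge1,\ C\ne\{1\}).
\end{equation}
\end{lem}

\begin{proof}
Near a point $z$ over $\bar z_i$, the map $q$ has the form $w\mapsto w^{|\gamma_z|}$. Hence $\bar e_i=|\gamma_z|e_z$. If $C_i=C$, then exactly $|Z_G(\gamma)|/|\gamma|$ points over $\bar z_i$ have $\gamma_z=\gamma$. This gives the first formula.

Let $D\in H^2(M)$ be dual to the union of the sections through $Z$. Since $D$ restricts to $e_z$ on the section through $z$, the binomial theorem gives $\pi_!((e-D)^{k+1})=\kappa_k-\sum_ze_z^k$. The same identity holds for the quotient bundle. The local form of $q$ shows that $e-D$ is the pullback of the corresponding class on the quotient, and $q$ has degree $|G|$. This gives the second formula.

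For the last assertion, note that when $k$ is odd, $\sum_i\bar e_i^{\,k}$ is half the sum over $C$ of the classes \eqref{eq:super}.
\end{proof}

\subsection{Subgroups supported on handles.}
The mapping class group of a one-holed torus, fixing the boundary, is the braid group $\Br_3$. Its action on homology is a surjection $\Br_3\to\SL_2(\Z)$ that kills the boundary twist. Recall that $H^*(\Br_3;\C)=\C\oplus\C\lambda$, where $\lambda\in H^1$ is the abelianization map, and that $\lambda$ is nonzero on the boundary twist.

\begin{lem}\label{lem:handles}
Let $T_1,\dots,T_n\subset\bar S\setminus\bar Z$ be disjoint one-holed tori. There is a finite-index subgroup $A<\Br_3$ such that $A^n\to\Mod(\bar S,\bar Z)$ lifts to a homomorphism $A^n\to\PMod^G$, given by diffeomorphisms supported in $q^{-1}(\bigcup T_j)$.
\end{lem}

\begin{proof}
Choose a basepoint on $\partial T_j$. Let $A$ be the subgroup acting trivially on the finite set $\Hom(\pi_1T_j,G)$. A diffeomorphism of $T_j$ representing an element of $A$ has a unique lift to $q^{-1}(T_j)$ that is the identity over the basepoint. This lift commutes with $G$ and is the identity over $\partial T_j$. Extend it by the identity. Lifts for different $j$ have disjoint supports, so they commute.
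\end{proof}

\section{The index formula and its inverse}\label{sec:index}

The fiber of $E$ is the space of holomorphic $1$-forms, on which $\gamma$ acts by $(\gamma^{-1})^*$. The family of fiberwise $\bar\partial$-operators has index $1-E^\vee\in K_G(B)$. We use the equivariant index theorem for this family \cite{ASe,ASi}; see also \cite[\S1]{LM} and \cite[\S3]{T}. If $\gamma\ne1$ acts on $T_zS$ by $e^{2\pi it_z}$ at each fixed point $z$, it states that
\begin{equation}\label{eq:lef}
1-\ch(\gamma,E^\vee)=\sum_{z\in\Fix(\gamma)}\frac1{1-\exp(-e_z-2\pi it_z)}.
\end{equation}
For $\gamma=1$ it gives Mumford's formula. With the Bernoulli numbers written as zeta values, this reads
\begin{equation}\label{eq:mum}
\ch_k(E)=-(-2\pi i)^{-k-1}\,\zeta(k+1)\,\big(1-(-1)^k\big)\kappa_k\qquad(k\ge1).
\end{equation}

\begin{prop}\label{prop:forward}
For every $k\ge1$ and $\gamma\in G$,
\[\ch_k(\gamma,E)=-(-2\pi i)^{-k-1}\sum_{n\ge1}\frac1{n^{k+1}}\sum_{\delta^n=\gamma}|\delta|^{k+1}\eta_k(\delta).\]
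\end{prop}

\begin{proof}
For $\gamma=1$, the double sum equals
\[\sum_{\delta\in G}|\delta|^{k+1}\eta_k(\delta)\sum_{n:\ |\delta|\text{ divides }n}n^{-k-1}=\zeta(k+1)\sum_{\delta\in G}\eta_k(\delta)=\zeta(k+1)\big(1-(-1)^k\big)\kappa_k.\]
So this case is \eqref{eq:mum}.

For $\gamma\ne1$, apply \eqref{eq:lef} to $\gamma^{-1}$. The degree-$2k$ part of the left side is $-(-1)^k\ch_k(\gamma,E)$. A point $z$ is fixed by $\gamma$ exactly when $\gamma=\gamma_z^a$ for some $a$. With $m=|\gamma_z|$, its contribution to the right side is the value at $x=e_z$ of the power series of
\[\frac1{1-\exp(-x+2\pi ia/m)}=\frac12+\sum_{n\equiv a\ (\mathrm{mod}\ m)}\frac1{x-2\pi in/m}.\]
Here the partial fraction expansion is summed symmetrically. For $k\ge1$ the coefficient of $x^k$ is the absolutely convergent sum $-\sum_n(2\pi in/m)^{-k-1}$, taken over the integers $n$ with $\gamma_z^n=\gamma$. Grouping the points $z$ according to $\delta=\gamma_z$ gives
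\[\ch_k(\gamma,E)=-(-2\pi i)^{-k-1}\sum_{n\ne0}\frac1{n^{k+1}}\sum_{\delta^n=\gamma}|\delta|^{k+1}p_k(\delta).\]
Now combine the terms $(n,\delta)$ and $(-n,\delta^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $V=H^{2k}(\Mod^G;\C)$, a finite-dimensional space, and choose a norm on it. For a function $f:G\to V$ put $(\Psi_nf)(\gamma)=\sum_{\delta^n=\gamma}f(\delta)$. Then $\Psi_1$ is the identity, $\Psi_m\Psi_n=\Psi_{mn}$, and each $\Psi_n$ has operator norm at most $1$ for the $\ell^1$-norm on functions. Since $k+1\ge2$, the series
\[\sum_{n\ge1}n^{-k-1}\Psi_n\qquad\text{and}\qquad\sum_{n\ge1}\mu(n)n^{-k-1}\Psi_n\]
converge absolutely. They are inverse to each other, because $\sum_{m\mid n}\mu(m)=0$ for $n>1$. Applying the second operator to Proposition \ref{prop:forward} gives the formula in the theorem.

The two formulas show that the $\eta_k(\gamma)$ and the $\ch_k(\gamma,E)$ have the same $\C$-span. By linear independence of characters, this is also the $\C$-span of the $\ch_k(E_\rho)$. The $\eta_k(\gamma)$ and the $\ch_k(E_\rho)$ are rational classes, so their $\Q$-spans agree too.
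\end{proof}

{\it Example.} For $G=\Z/2$ and $k=1$, Proposition \ref{prop:forward} gives $c_1(E_+)-c_1(E_-)=\frac14\sum_ze_z$, in agreement with \cite[\S5.2]{T}.

\section{Computing $\alpha^*$ below degree $r$}\label{sec:compute}

The proof of Theorem \ref{thm:main} has three steps.
\begin{itemize}
\item Step 1: We describe the symmetric space of $\Sp^G$, and observe that its invariant forms are generated by Chern forms of the isotypic Hodge bundles.
\item Step 2: We show that every $\Q$-simple factor has real rank at least $r$.
\item Step 3: We apply the theorems of Bader--Sauer and Borel--Yang, followed by Theorem \ref{thm:index}.
\end{itemize}

\subsection{The arithmetic group and its symmetric space.}\label{sec:arith}
Let $\G$ be the centralizer of $G$ in the $\Q$-group $\Sp_{2g}$, and let $a_\rho$ be the rank of $E_\rho$. Decompose $H^1(S;\R)$ into isotypic components. By Schur's lemma, $\G(\R)$ is a product of isometry groups of skew-Hermitian forms over $\R$, $\C$ or $\mathbb H$; compare \cite{GLLM}. There is one factor for each pair $\{\rho,\bar\rho\}$, and the Hodge decomposition determines the signatures:
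\[\begin{array}{l|l|l}
\text{type of }\rho&\text{factor}&\text{real rank }r_\rho\\\hline
\text{real}&\Sp_{2a_\rho}(\R)&a_\rho\\
\text{complex}&\U(a_\rho,a_{\bar\rho})&\min(a_\rho,a_{\bar\rho})\\
\text{quaternionic}&\SO^*(2a_\rho)&\lfloor a_\rho/2\rfloor
\end{array}\]
So $\G(\R)$ is connected and has compact center, and $K=\U(g)^G=\prod_\rho\U(a_\rho)$ is a maximal compact subgroup of full rank.

The contractible space $X=\G(\R)/K$ parametrizes the $G$-invariant complex structures on $H^1(S;\R)$ compatible with the cup product. It carries homogeneous vector bundles $\cE_\rho=\Hom_G(\rho,H^{1,0})$, associated to the standard representations of the factors of $K$. For a discrete group $\Gamma$ mapping to $\G(\R)$, these define bundles on $B\Gamma$. Let $\cA(\Gamma)\subset H^*(\Gamma)$ be the subalgebra generated by their Chern classes.

For an $(S,G)$-bundle, the Hodge decompositions of the fibers give a section of the associated $X$-bundle, and this section pulls $\cE_\rho$ back to $E_\rho$. Hence Theorem \ref{thm:index} gives
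\begin{equation}\label{eq:AR}
\alpha^*\cA(\Sp^G)=\cR.
\end{equation}

Let $I^*$ be the algebra of complex $\G(\R)$-invariant forms on $X$. It is isomorphic to the cohomology of the compact dual of $X$. Since $K$ has full rank, the characteristic homomorphism from $H^*(BK;\C)$ to this cohomology is onto \cite{Bo53}. Thus $I^*$ is generated by the Chern forms of the $\cE_\rho$, and
\begin{equation}\label{eq:IA}
\text{the image of }I^*\to H^*(\Gamma;\C)\text{ is }\cA(\Gamma)\otimes\C.
\end{equation}

Let $\widetilde\G=\prod_j\G_j$ be the simply connected cover of the derived group of the identity component of $\G$, written as a product of $\Q$-almost simple groups. Its symmetric space is $X$. By van Est's theorem its continuous cohomology is
\[H_c^*(\widetilde\G(\R);\C)=\bigotimes_jH^*_c(\G_j(\R);\C)=I^*.\]
The center of $\G(\R)$ is compact, so a finite-index subgroup of $\Sp^G$ lies in the derived group. Isogenies carry arithmetic groups to arithmetic groups. Therefore, given $\Gamma<\Sp^G$ of finite index, we may choose torsion-free arithmetic subgroups $\Gamma_j<\G_j(\Q)$ such that
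\begin{equation}\label{eq:prime}
\Gamma'=\prod_j\Gamma_j\ \text{ maps isomorphically onto a finite-index subgroup of }\Gamma.
\end{equation}

\subsection{Real ranks.}

\begin{prop}\label{prop:rank}
If $h\ge3$, then each $\G_j(\R)$ has no compact factors and has real rank at least $r$.
\end{prop}

\begin{proof}
For trivial $\rho$ we have $a_\rho=h$. For nontrivial $\rho$, the Chevalley--Weil formula \cite{CW} reads
\begin{equation}\label{eq:CW}
a_\rho=(h-1)\dim\rho+\sum_{i=1}^b\sum_t t.
\end{equation}
The inner sum runs over the eigenvalues $e^{2\pi it}$, $0\le t<1$, of an element of $\rho(C_i)$, counted with multiplicity.

Quaternionic representations have even dimension. So the table gives $r_\rho\ge h-1\ge2$ for every $\rho$, and $a_\rho\ge4$ in the quaternionic case. The derived group of each factor in the table is therefore noncompact and absolutely almost simple. The Galois group of $\Q$ permutes these factors as it permutes the pairs $\{\chi_\rho,\bar\chi_\rho\}$. Hence the real rank of $\G_j(\R)$ is the sum of the $r_\rho$ over one Galois orbit of pairs. In particular it is at least $h-1$.

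It remains to show that if this rank equals $h-1$, then the action is exceptional. In that case the orbit is a single pair $\{\rho,\bar\rho\}$ with $r_\rho=h-1$, and $\rho$ is nontrivial.

{\it Case 1: $\rho$ is not quaternionic.} By \eqref{eq:CW}, $\dim\rho=1$ and $\rho$ kills every $\gamma_z$. The only Galois conjugates of $\rho$ are $\rho$ and $\bar\rho$, so its order is $2$, $3$, $4$ or $6$. A power of $\rho$ then has order $2$ or $3$, and the action is exceptional.

{\it Case 2: $\rho$ is quaternionic.} Now $a_\rho\le2h-1$, so $\dim\rho=2$ and $\rho(G)\subset\SU(2)$. Each $i$ with $\rho(C_i)\ne\{1\}$ contributes exactly $1$ to \eqref{eq:CW}, so there is at most one such $i$.

The character $\chi_\rho$ is Galois invariant, hence rational. So the elements of $\rho(G)$ have order $1$, $2$, $3$, $4$ or $6$. By Burnside's $p^aq^b$ theorem the nontrivial group $\rho(G)$ is solvable, and it therefore surjects onto $\Z/2$ or $\Z/3$. The resulting cyclic cover of $\bar S$ has at most one branch point. The local monodromies of an abelian cover of a closed surface sum to zero, so this cover is unbranched. Again the action is exceptional.
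\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}
We quote two results.

\begin{itemize}
\item {\it Bader--Sauer} \cite[Theorem C]{BS}. Let $\Delta$ be an irreducible lattice in a connected semisimple Lie group $L$ with finite center and no compact factors. Then $H^d_c(L;\C)\to H^d(\Delta;\C)$ is an isomorphism for all $d$ less than the real rank of $L$.
\item {\it Borel--Yang} \cite{BY}; see also \cite[\S1]{BS}. Let $\mathbb L$ be a connected, simply connected, almost simple group over a number field $k$. Then $H_c^*(\mathbb L(k\otimes\R);\C)\to H^*(\mathbb L(k);\C)$ is an isomorphism in all degrees.
\end{itemize}

For (i), choose $\Gamma'$ as in \eqref{eq:prime}. Each $\Gamma_j$ is an irreducible lattice in $\G_j(\R)$. By Proposition \ref{prop:rank}, the Bader--Sauer theorem and the K\"unneth formula, $I^d\to H^d(\Gamma';\C)$ is an isomorphism for $d<r$. This map factors through the injection $H^d(\Gamma;\C)\to H^d(\Gamma';\C)$, so $I^d\to H^d(\Gamma;\C)$ is onto. By \eqref{eq:IA}, $H^d(\Gamma)$ is the degree-$d$ part of $\cA(\Gamma)$. Now apply \eqref{eq:AR}.

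For (ii), the image contains $\cR$ because the bundles $\cE_\rho$ are defined on $B\Sp^G(\Q)$. Conversely, let $x\in H^*(\Sp^G(\Q))$, and choose $\Gamma'$ as in \eqref{eq:prime} for $\Gamma=\Sp^G$. The map $\Gamma'\to\Sp^G(\Q)$ factors through $\widetilde\G(\Q)$. By Borel--Yang and K\"unneth, $H^*(\widetilde\G(\Q);\C)=I^*$. So \eqref{eq:IA} shows that the restriction of $x$ to $\Gamma'$ lies in $\cA(\Gamma')$. Since $H^*(\Sp^G)\to H^*(\Gamma')$ is injective, the restriction of $x$ to $\Sp^G$ lies in $\cA(\Sp^G)$. Apply \eqref{eq:AR} again. \qed

\section{New classes in degree $r$}\label{sec:sharp}

We construct a class on a unitary group and detect it on a product of handle subgroups. We then find covers for which it is defined on all of $\Sp^G$.

\subsection{A theta class.}
Let $p\in\{3,7\}$ and $\ell=p^3$. Let $\cO$ be the ring of integers of $\Q(\sqrt{-p})$, which is norm-Euclidean. With $J$ the standard symplectic matrix, put
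\[U_n=\{M\in\GL_{2n}(\cO):M^*JM=J\},\qquad\cH_n=\{\tau\in M_n(\C):(\tau-\tau^*)/2i>0\}.\]
The group $U_n$ acts properly discontinuously on the contractible space $\cH_n$ by fractional linear transformations. It contains $\Sp_{2n}(\Z)$, and hence the block subgroup $\SL_2(\Z)^n$, which preserves the diagonal matrices $\cH_1^n\subset\cH_n$. We write $\Sp_{2n}(\Z,\ell)$ and $\SL_2(\Z,\ell)$ for the principal congruence subgroups.

\begin{prop}\label{prop:theta}
Let $n\ge2$. There are a finite-index subgroup $\Delta<U_n$ containing $\pm\Sp_{2n}(\Z,\ell)$ and a class $\vartheta\in H^n(\Delta;\C)$ whose restriction to $\SL_2(\Z,\ell)^n$ is a cross product $\varphi\times\dots\times\varphi$, with $0\ne\varphi\in H^1(\SL_2(\Z,\ell);\C)$.
\end{prop}

\begin{proof}
For a column vector $v\in\C^n$, define holomorphic $n$-forms on $\cH_n$ by
\[P(v)=(d\tau\,v)_1\wedge\dots\wedge(d\tau\,v)_n,\qquad\omega_v=e^{2\pi i\,v^*\tau v}P(v).\]
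The form $\omega_v$ is closed, because $v^*d\tau\,v$ is a linear combination of the factors of $P(v)$.

Let $L=p\,\cO^n$. Its dual lattice for the pairing $w^*v+v^*w$ is $L'=(p\sqrt{-p})^{-1}\cO^n$. For $u\in L'/L$ put
\[\theta_u=\sum_{v\in u+L}\omega_v.\]
These series converge locally uniformly, so the $\theta_u$ are closed holomorphic forms. Let $V$ be their span.

{\it Step 1: $U_n$ preserves $V$, for every $n\ge1$.} The group $U_n$ is generated by three kinds of elements \cite{Kl}:
\begin{itemize}
\item the translations $\tau\mapsto\tau+B$, with $B\in M_n(\cO)$ Hermitian;
\item the maps $\tau\mapsto Q^*\tau Q$, with $Q\in\GL_n(\cO)$;
\item the inversion $\iota(\tau)=-\tau^{-1}$.
\end{itemize}
(For Euclidean $\cO$, this follows by running the Euclidean algorithm on the first column and inducting on $n$.) A translation multiplies $\theta_u$ by $e^{2\pi i\,u^*Bu}$. A map of the second kind pulls $\theta_u$ back to $\overline{\det Q}\,\theta_{Qu}$.

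For the inversion, $d(-\tau^{-1})=\tau^{-1}d\tau\,\tau^{-1}$ gives
\[\iota^*\omega_w=\det(\tau)^{-1}e^{-2\pi i\,w^*\tau^{-1}w}P(\tau^{-1}w).\]
The coefficients of $P(v)$ are homogeneous holomorphic polynomials in $v$, so they are harmonic for every Hermitian metric. Hecke's formula for the Fourier transform of a harmonic polynomial times a Gaussian therefore gives
\[\int_{\C^n}\omega_v\,e^{2\pi i(w^*v+v^*w)}\,dv=c\;\iota^*\omega_w,\]
where $c\ne0$ depends only on $n$. Hecke's formula applies directly when $\tau=iY$ with $Y$ positive Hermitian, and the identity extends to all $\tau$ by analytic continuation. By Poisson summation,
\[\theta_u=c'\sum_{w\in L'/L}e^{-2\pi i(w^*u+u^*w)}\,\iota^*\theta_w\]
for a constant $c'$. Since $\iota$ is an involution of $\cH_n$, it follows that $\iota^*\theta_u\in V$.

{\it Step 2: the kernel of the action on $V$.} Let $\Delta$ be this kernel. If $B$ is $\ell$ times an integral Hermitian matrix, then $u^*Bu\in\Z$ for all $u\in L'$. So $\Delta$ contains the translations by such $B$, and is an infinite normal subgroup of $U_n$.

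The elements of determinant $1$ have finite index in $U_n$ and form a lattice in $\SU(n,n)$, which has real rank $n\ge2$. By Margulis's normal subgroup theorem \cite{Ma}, $\Delta$ has finite index. By Mennicke \cite{Me}, for $n\ge2$ the normal closure in $\Sp_{2n}(\Z)$ of the translations by $\ell$ times integral symmetric matrices is $\Sp_{2n}(\Z,\ell)$. Finally $-1$ acts trivially on $\cH_n$. Thus $\pm\Sp_{2n}(\Z,\ell)\subset\Delta$.

{\it Step 3: restriction to the diagonal.} Let $\vartheta$ be the class of $\theta_u$ for $u=(1,\dots,1)$. On $\cH_1^n$ this form restricts to
\[f(\tau_1)\,d\tau_1\wedge\dots\wedge f(\tau_n)\,d\tau_n,\qquad f(\tau)=\sum_{v\in1+p\cO}v\,e^{2\pi i|v|^2\tau}.\]
The only unit congruent to $1$ modulo $p$ is $1$, so $f=e^{2\pi i\tau}+\cdots$ is nonzero. By Step 2, $f\,d\tau$ is invariant under $\SL_2(\Z,\ell)$. By Step 1 with $n=1$, each of its $\SL_2(\Z)$-translates is a combination of theta series with no constant term. So $f$ is a nonzero cusp form of weight $2$. By Eichler--Shimura, the class $\varphi$ of $f\,d\tau$ is nonzero.
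\end{proof}

\subsection{Pulling back to the mapping class group.}\label{sec:pull}
Suppose that $q$ factors through an unbranched regular cover $S_1\to\bar S$ of degree $m\in\{1,2,3\}$, whose deck group $\langle\sigma\rangle$ is a quotient of $G$. Put $n=h$ if $m=1$, and $n=h-1$ otherwise. Assume $n\ge2$. Take $p=3$ if $m=3$, and either value of $p$ otherwise.

When $m>1$, the cover is defined by intersection number modulo $m$ with a nonseparating simple closed curve. So in every case there are disjoint one-holed tori $T_1,\dots,T_n\subset\bar S\setminus\bar Z$ over which $S_1\to\bar S$ is trivial. Choose a lift of each $T_j$, and a symplectic basis $x_j,y_j$ of the first homology of that lift.

Put $s=1$ if $m=1$, and $s=1-\sigma$ otherwise. Let $W=sH_1(S_1;\Q)$ and $\xi=e^{2\pi i/m}$. By Riemann--Hurwitz, $W$ has dimension $2n$ over $\Q(\xi)$, with $\xi$ acting as $\sigma$. It carries the skew-Hermitian form
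\[\langle x,y\rangle=\sum_{a=0}^{m-1}(x\cdot\sigma^ay)\,\xi^a.\]
The Gram matrix of the vectors $sx_j,sy_j$ is a nonzero rational multiple of $J$, so they form a basis of $W$.

The space $H_1(S_1;\Q)$ is the space of coinvariants of $H_1(S;\Q)$ under a normal subgroup of $G$. So $\Sp^G$ acts on it, commuting with $\sigma$. The action preserves the intersection form, since the transfer multiplies that form by a constant. Using our basis of $W$, we obtain a homomorphism
\[\psi:\Sp^G\to\{M\in\GL_{2n}(\Q(\sqrt{-p})):M^*JM=J\},\]
which takes values in $\Sp_{2n}(\Q)$ when $m\le2$. As $\Sp^G$ preserves a lattice in $W$, a finite-index subgroup of it maps into $U_n$. Hence $\Gamma=\psi^{-1}(\Delta)$ has finite index in $\Sp^G$.

\begin{prop}\label{prop:pull}
The class $\alpha^*\psi^*\vartheta\in H^n(\alpha^{-1}(\Gamma);\C)$ does not come from $\bar S$.
\end{prop}

\begin{proof}
Take $A<\Br_3$ as in Lemma \ref{lem:handles}, and shrink it so that it maps into $\SL_2(\Z,\ell)$. The lift of an element of $A^n$ induces a diffeomorphism of $S_1$ that acts in the same way on each of the $m$ copies of $T_j$. So $\psi\alpha$ restricts on $A^n$ to the block homomorphism $A^n\to\SL_2(\Z,\ell)^n$. In particular $A^n$ maps into $\alpha^{-1}(\Gamma)\cap\PMod^G$.

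By Proposition \ref{prop:theta}, our class restricts on $A^n$ to $\beta\times\dots\times\beta$, where $\beta\in H^1(A;\C)$ is the pullback of $\varphi$. The image of $A$ has finite index in $\SL_2(\Z,\ell)$, so $\beta\ne0$. Also $\beta$ vanishes on the powers of the boundary twist that lie in $A$, whereas $\lambda$ does not. So $\beta$ and $\lambda$ are linearly independent in $H^1(A;\C)$.

On the other hand, $A^n\to\Mod(\bar S,\bar Z)$ factors through $\Br_3^n$, and $H^n(\Br_3^n;\C)$ is spanned by $\lambda\times\dots\times\lambda$. Any class that comes from $\bar S$ therefore restricts to a multiple of $\lambda\times\dots\times\lambda$. By the K\"unneth formula, $\beta\times\dots\times\beta$ is not such a multiple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Take $m\in\{2,3\}$ if the action is exceptional, and $m=1$ otherwise. Then $n=r\ge2$. If every rational class in the image came from $\bar S$, then so would every complex class, contradicting Proposition \ref{prop:pull}.
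\end{proof}

\subsection{Covers that impose a level structure.}
To take $\Gamma=\Sp^G$, we show that the module structure on the homology of a suitable cover already forces a congruence condition.

\begin{lem}\label{lem:level}
Let $S_1$ be a closed oriented surface of genus $g_1\ge2$. Put $H=H_1(S_1;\Z)$, and let $\ell>1$ be a power of an odd prime. Let $q_1:S\to S_1$ be the cover with deck group $N=H/\ell H$. If $\phi$ is a symplectic automorphism of $H_1(S;\Z)$ commuting with $N$, then the induced automorphism $\bar\phi$ of $H\otimes\Q$ preserves $H$ and is congruent to $\pm1$ modulo $\ell$.
\end{lem}

\begin{proof}
Write $\widetilde H=H_1(S;\Z)$. Since $q_{1*}\widetilde H=\ell H$, the map $\bar\phi$ preserves $H$. Let $x\in H$ be primitive, and let $N_x\cong\Z/\ell$ be the subgroup of $N$ that it generates. We claim that
\begin{equation}\label{eq:lattice}
q_{1*}\big(\widetilde H^{N_x}\big)=\ell\,(\ell H+\Z x).
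\end{equation}

Factor $q_1$ as $S\xrightarrow{u}S'\xrightarrow{v}S_1$, where $S'=S/N_x$. Then $v_*H_1(S';\Z)=\ell H+\Z x$. We identify $H^1$ with $H_1$ by Poincar\'e duality on each surface, so that pulling back and then pushing forward is multiplication by the degree. The spectral sequence of $u$ gives an exact sequence
\[0\to H^1(S';\Z)\xrightarrow{u^*}\widetilde H^{N_x}\to H^2(N_x;\Z)\cong\Z/\ell.\]

Choose $c\in H^1(S_1;\Z)$ with $c(x)=1$. The class $y=q_1^*c/\ell$ is integral, because $q_{1*}\widetilde H=\ell H$, and it is $N$-invariant. Suppose $jy=u^*c'$ for an integral class $c'$. Then $j\,v^*c=\ell c'$, and evaluating on a class that maps to $x$ shows that $\ell$ divides $j$. So $y$ has order $\ell$ modulo the image of $u^*$, and
\[\widetilde H^{N_x}=u^*H^1(S';\Z)+\Z y.\]
The first summand pushes forward to $\ell\,v_*H_1(S';\Z)=\ell(\ell H+\Z x)$. The class $y$ pushes forward to $\ell^{2g_1-1}c\in\ell^2H$. This proves \eqref{eq:lattice}.

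Since $\phi$ preserves $\widetilde H^{N_x}$, the map $\bar\phi$ preserves $\ell H+\Z x$ for every primitive $x$. Apply this to the vectors of a basis and to their pairwise sums. It follows that $\bar\phi$ is congruent to a scalar $t$ modulo $\ell$. As $\bar\phi$ is symplectic, $t^2\equiv1$, and so $t\equiv\pm1\pmod\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $\bar S$ have genus $h$, and let $S_1\to\bar S$ be a connected unbranched cover of degree $m\in\{1,2\}$. Take $p=7$ and $\ell=343$, and let $S\to S_1$ be the cover in Lemma \ref{lem:level}. This cover is characteristic, so $S\to\bar S$ is regular. Let $G$ be its deck group, which acts freely. If $m=1$, then $G$ is a $7$-group and the action is not exceptional. If $m=2$, the action is exceptional. In both cases $n=r$.

The classes $\sigma^ax_j,\sigma^ay_j$ form part of a basis of $H$. Hence the vectors $sx_j,sy_j$ form a $\Z$-basis of $W\cap H$. By Lemma \ref{lem:level}, $\psi(\Sp^G)\subset\pm\Sp_{2n}(\Z,\ell)\subset\Delta$. So $\Gamma=\Sp^G$, and Proposition \ref{prop:pull} applies.
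\end{proof}

{\it Remarks.}
\begin{enumerate}
\item Proposition \ref{prop:pull} also applies with $m=1$ and $h=2$. So for $h=2$ the conclusion of Theorem \ref{thm:main}(i) fails in degree $2$, for every action.
\item For trivial $G$ and $p=3$, it shows that the level-$27$ subgroup of $\Mod(S)$ has a class in degree $g$ that is not restricted from $\Mod(S)$. For comparison, Putman \cite{Pu} showed that level subgroups have no such classes in degree $d$ when $g\ge2d^2+7d+2$, and Fullarton--Putman \cite{FP} found many in degree $4g-5$.
\end{enumerate}

\section{Further applications}\label{sec:app}

\subsection{Recognizing the image.}\label{sec:cancel}

\begin{proof}[Proof of Corollary \ref{cor:H2}]
The hypothesis says that $r\ge3$, so the image is the degree-$2$ part of $\cR$. For $h\ge3$, the classes $\bar\kappa_1,\bar e_1,\dots,\bar e_b$ are linearly independent in $H^2(\Mod(\bar S,\bar Z))$ \cite{AC}, and hence in $H^2(\PMod^G)$. The claim now follows from Lemma \ref{lem:quotient}.
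\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cancel}]
In degrees at most $(2h-2)/3$, the ring $H^*(\Mod(\bar S,\bar Z))$ is the polynomial algebra on the $\bar\kappa_k$ and the $\bar e_i$ \cite{MW,Lo,RW}. It injects into $H^*(\PMod^G)$. Since $(2h-2)/3<r$, Theorem \ref{thm:main} and Lemma \ref{lem:quotient} reduce the corollary to describing the subalgebra of this polynomial algebra generated by the odd $\bar\kappa_k$ and the classes \eqref{eq:super}.

This subalgebra is the tensor product of $\Q[\bar\kappa_1,\bar\kappa_3,\dots]$ with one algebra for each pair $\{C,C^{-1}\}$, and these involve disjoint sets of variables. We identify the factors using two known results.

If $C\ne C^{-1}$, the factor is generated by the polynomials $\sum_ix_i^k-\sum_j(-y_j)^k$. By Stembridge \cite{St}, it consists of the polynomials that are symmetric in the $x_i$ and in the $y_j$ separately, and become independent of $t$ on setting $x_1=t$, $y_1=-t$.

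If $C=C^{-1}$, the factor is generated by the odd power sums $\sum_ix_i^k$. By Pragacz \cite{Pr}, it consists of the symmetric polynomials that become independent of $t$ on setting $x_1=t$, $x_2=-t$.

These are linear conditions on separate tensor factors, so the tensor product is cut out by (a), (b) and (c).
\end{proof}

{\bf Example.} Let $G=\langle\gamma\rangle\cong\Z/3$ act with exactly three fixed points, all with $\gamma_z=\gamma$, and let $h\ge7$. Then $\eta_2(\gamma)=e_1^2+e_2^2+e_3^2$ is in the image of $\alpha^*$. The classes $\kappa_1,e_1,e_2,e_3$ satisfy no relation through degree $4$. So $\eta_2(\gamma)$ is not a polynomial in $\kappa_1$ and $\eta_1(\gamma)=e_1+e_2+e_3$.

This is the counterexample mentioned in the introduction. The discrepancy arises because the index formula in that version of \cite{T} evaluates $\coth$ at a sum of Euler classes, instead of summing over the fixed points. The degree-$2$ terms are unaffected.

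\subsection{Cobordism invariants.}
We use the fixed-set method of Conner--Floyd \cite{CF}.

Let $W$ be a compact oriented manifold on which $G$ acts preserving orientation, and let $\gamma\ne1$. Define $W[\gamma]$ to be the space of pairs $(x,o)$ such that
\begin{itemize}
\item $x$ lies on a codimension-$2$ component of $\Fix(\gamma)$ whose pointwise stabilizer is $\langle\gamma\rangle$;
\item $o$ is an orientation of the normal plane at $x$ for which $\gamma$ is the rotation through $2\pi/|\gamma|$.
\end{itemize}
Then $W[\gamma]$ is a compact oriented manifold carrying an oriented plane bundle $\nu$, and $\partial(W[\gamma])=(\partial W)[\gamma]$.

Now let $M\to B$ be an $(S,G)$-bundle. The points $z$ with $\gamma_z=\gamma$ sweep out a finite cover $M_\gamma$ of $B$. The manifold $M[\gamma]$ is the disjoint union of $M_\gamma$ and $M_{\gamma^{-1}}$, where on the second piece the orientations of both the manifold and $\nu$ are reversed. This remains true when $\gamma=\gamma^{-1}$. So if $\dim B=2k$, then
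\begin{equation}\label{eq:fixed}
\langle e(\nu)^k,[M[\gamma]]\rangle=\langle\eta_k(\gamma),[B]\rangle.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bord}]
By Theorem \ref{thm:index}, we may work with the classes $\eta_{d/2}(\gamma)$ in place of the $\ch_{d/2}(E_\rho)$. For $\gamma\ne1$ these are invariants, by \eqref{eq:fixed} and Stokes's theorem. The class $\eta_k(1)$ is zero for even $k$. For odd $k$ it is a combination of the others and of $\kappa_k$, which is an invariant by \cite{CFT}.

Conversely, let $c\in H^d(\Mod^G)$ be an invariant. Let $x\in H_d(\Mod^G)$ pair to zero with every $\eta_{d/2}(\gamma)$; there is no condition when $d$ is odd. It suffices to prove that $\langle c,x\rangle=0$.

Rational framed bordism is rational homology. So, after scaling, $x$ is represented by an $(S,G)$-bundle $M\to B$ with $B$ closed and stably parallelizable. We will show that a disjoint union of copies of $M$ bounds equivariantly. It is then $G$-cobordant to the trivial bundle over the $d$-sphere, on which $c$ vanishes, and so $\langle c,x\rangle=0$.

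{\it Step 1: the singular set.} Fix $\gamma\ne1$. Let $F$ be the union of the $M_\delta$ with $\delta$ conjugate to $\gamma^{\pm1}$, and put $Y=F/G$. An invariant tubular neighborhood of $F$ is a bundle over $Y$ with fiber $D=G\times_{\langle\gamma\rangle}D^2$, where $\gamma$ rotates the disk through $2\pi/|\gamma|$. Its structure group is the compact group $L$ of $G$-equivariant isometries of $D$, whose identity component is $\SO(2)$.

Let $w:L\to\{\pm1\}$ record the effect on a $G$-invariant orientation of $D$. Since $M$ is oriented, $Y\to BL$ defines a class in the $w$-twisted oriented bordism of $BL$. By Thom's theorem, this class is torsion provided that the numbers $\langle y\cdot P(Y),[Y]\rangle$ all vanish. Here $y\in H^*(BL;\Q^w)$, and $P$ is a monomial in Pontryagin classes.

These numbers can be computed, up to a nonzero factor, on the finite cover of $Y$ induced by $B\SO(2)\to BL$. That cover is $M[\gamma]$, and on it $y$ becomes a polynomial in $e(\nu)$. As $M[\gamma]$ covers $B$, it is stably parallelizable. So the only number that can be nonzero is \eqref{eq:fixed} with $k=d/2$, and this vanishes by the choice of $x$.

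Replace $M$ by a multiple, so that $Y\to BL$ bounds for each pair of conjugacy classes $\{[\gamma],[\gamma^{-1}]\}$. Attach the $D$-bundles over these null-bordisms to $M\times[0,1]$, along the tubular neighborhoods in $M\times\{1\}$. The result is an oriented $G$-cobordism from $M$ to a manifold $M'$ on which $G$ acts freely.

{\it Step 2: the free part.} Since $BG$ is rationally acyclic, a multiple of $M'$ bounds a free $G$-manifold as soon as the Pontryagin numbers of $M'/G$ vanish. These are proportional to the Pontryagin numbers of $M$.

The tangent bundle of $M$ is stably isomorphic to the vertical tangent bundle, whose total Pontryagin class is $1+e^2$. So the only Pontryagin number that can be nonzero occurs when $k=d/2$ is an odd integer. It is a multiple of
\[\langle\kappa_k,x\rangle=\tfrac12\sum_{\gamma\in G}\langle\eta_k(\gamma),x\rangle=0.\]
Thus a multiple of $M$ bounds equivariantly.
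\end{proof}

\end{document}
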